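\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{qst}[thm]{Question}
\newcommand{\SH}{\mathcal{SH}}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\G}{\mathbb G}\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathcal E}\newcommand{\Y}{\mathcal Y}\newcommand{\K}{\mathcal K}\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathrm M}\newcommand{\MGL}{\mathrm{MGL}}\newcommand{\MU}{\mathrm{MU}}
\newcommand{\gr}{\mathrm{gr}}\newcommand{\AT}{\mathrm{AT}}\newcommand{\re}{\mathrm{re}}
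\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vcd}{vcd}\DeclareMathOperator{\cd}{cd}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}

\title{Galois reconstruction of Artin--Tate motivic spectra beyond cohomological dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We build the completed category of Artin--Tate motivic spectra out of Galois-theoretic data for every field of virtual cohomological dimension at most four. For the cellular category the bound is six, and both bounds grow with the prime. A second construction handles iterated Laurent series fields, whose cohomological dimension is unbounded.

The main point is that the graded endomorphism ring of the sphere is generated, over a small base ring, by the weights in which it is close to its \'etale realization.
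\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the norm residue theorem, the mod $p$ motivic cohomology of a field can be read off from its absolute Galois group. Over some fields much more is true: an entire symmetric monoidal category of motivic spectra can be built inside topology. Over $\C$ this is due to Pstr\k{a}gowski \cite{Pst} and Gheorghe--Isaksen--Krause--Ricka \cite{GIKR}. Over $\R$ it is the reconstruction statement in the main theorem of Burklund--Hahn--Senger.

\begin{thm}[{\cite[Theorem 1.4]{BHS}}]
The completed Artin--Tate category $\SH(\R)^{\AT}_{i2}$ is the category of modules over a topologically defined commutative algebra in filtered $C_2$-spectra.
\end{thm}

The same paper asks for a version over other fields.

\begin{qst}\label{q}
For which fields $k$ can $\SH(k)^{\AT}_{ip}$ be constructed by homotopy theory alone from the absolute Galois group $G$ and the cyclotomic character $\chi\colon G\to\Z_p^\times$?
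\end{qst}

The other two parts of their theorem describe a generic and a special fiber. These have counterparts over general fields in \cite{Ba2,BEO} and \cite{BKWX}. For motives with finite coefficients, reconstruction was studied by Positselski \cite{Pos}.

The closest work on Question \ref{q} is that of Bachmann--Burklund--Xu \cite{BBX}. They reconstruct the cellular and Artin--Tate categories over fields of small cohomological dimension, and quote dimension at most two as the typical range. They recover algebraic cobordism, or at odd primes its Adams summand, by truncating its \'etale version. Such a truncation cannot work in general. Over $\C((t_1))\cdots((t_s))$ the group $H^s(G,\Z_p(s-1))$ contributes \'etale classes in Chow degree $s-2$ which must be discarded, while the Lazard ring in Chow degree $0$ must be kept. This rules out $\MGL$ when $s=3$, and the Adams summand when $s=p$ is odd.

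We get past this obstruction. At the prime $2$ we sometimes need slightly more input than $\chi$; an adjustment at $2$ is also made in \cite{BBX}.

\begin{dfn}\label{datum}
The \emph{Galois datum} of $k$ consists of $(G,\chi)$ and a quotient $G\to\Gamma$. We take $\Gamma=\chi(G)$ unless $p=2$ and $-1\in\chi(G)$. In that case $k$ has characteristic zero, and $\Gamma$ is the image of $G$ in the Galois group of the maximal $2$-extension of $\Q$ unramified outside $2$ and $\infty$.
\end{dfn}

Thus the datum is just $(G,\chi)$ if $p$ is odd, if $k$ has positive characteristic, or if $k$ contains $\sqrt{-1}$ or $\R$.

\begin{thm}\label{main}
Let $k$ be a field of characteristic different from $p$.
\begin{enumerate}
\item[(AT)] Suppose $\vcd_p(k)\le\max(4,p-1)$. There is a commutative algebra $R$ in graded genuine $G$-spectra, constructed from the Galois datum, and a symmetric monoidal equivalence under $\Sp_G$
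\[\SH(k)^{\AT}_{ip}\simeq\Mod(\Sp_G^{\gr};R).\]
\item[(T)] Suppose $\vcd_p(k)\le\max(6,p+1)$. There is a commutative algebra $R^{\mathrm T}$ in graded spectra, constructed from the Galois datum, whose modules form the Tate (cellular) category $\SH(k)^{\mathrm T}_{ip}$.
\item[(L)] Suppose $k$ has characteristic zero, and $\cd_p(k)\le2$ or $k=\R$. For any $r$, the conclusion of \emph{(AT)} holds for $K=k((t_1))\cdots((t_r))$, with $R$ constructed from $\chi$ and the semidirect product $G_K=\widehat\Z(1)^r\rtimes G$.
\end{enumerate}
\end{thm}

In particular, in these ranges, fields with isomorphic data have equivalent categories. At every prime invertible in the field, (AT) covers function fields of surfaces over number fields, of threefolds over finite fields, and of fourfolds over $\R$ or $\C$. Part (T) allows two more dimensions. Part (L) gives fields of every cohomological dimension.

For $p\ge5$ the bound in (AT) does not pass the obstruction above, and we claim no novelty for it. Part (AT) passes it for $p=2,3$, and parts (T) and (L) pass it for all $p$. We do not answer Question \ref{q} for arbitrary fields.

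\subsection{The construction}
We truncate the sphere instead of $\MGL$, and use Morel's homotopy $t$-structure instead of the Chow degree. For large $n$, the spectrum $\map(\one,\G_m^{\otimes n})$ has the same completed higher homotopy as its \'etale version (Section \ref{s:et}), and its $\pi_0$ is Galois-theoretic (Section \ref{s:pi0}). The other values of $n$ cannot be reached in this way. We recover them by showing that the whole graded ring is generated by the good weights over a base ring $F$ (Section \ref{s:rec}).

The ring $F$ is built in Section \ref{s:base}. That section follows ideas of \cite{GIKR,BHS,BBX}. In particular, the idea of mapping a Galois-theoretic ring to an arbitrary field through a small subfield comes from \cite{BBX}.

Section \ref{s:L} proves (L) using the evenness of the cobordism of finite abelian groups \cite{Lan}. Related ideas appear in Carlsson's work on $K$-theory \cite{Car} and in the equivariant reconstruction over $\C$ of Allen--Piessevaux \cite{AP}.

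\subsection*{Notations and conventions}
The prime $p$ is fixed. All fields have characteristic different from $p$, and $\vcd(k)=\cd_p(k(\sqrt{-1}))$ is finite. Categories are $\infty$-categories, and algebras are $\mathbb E_\infty$ unless they are called homotopy rings. A spectrum is $\le b$ if its homotopy vanishes above degree $b$. A \emph{$p$-isomorphism} is a surjection of profinite groups whose kernel has order prime to $p$.

The map $\eta\colon\G_m\to\one$ is the Hopf construction on $\G_m$, and $\widehat Y$ is the $(p,\eta)$-completion of $Y$. We identify finite $G$-sets $X$ with finite \'etale $k$-schemes. The category $\SH(k)^{\AT}_{ip}$ is the localizing subcategory of $\widehat\one$-modules generated by the objects $\widehat\one\otimes X_+\otimes\G_m^{\otimes n}$, $n\in\Z$. Allowing only $X=*$ gives $\SH(k)^{\mathrm T}_{ip}$. For $k=\R$ and $p=2$ this agrees with \cite{BHS}, by Recollection \ref{facts}(d).

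\section{The graded model}

In this section we reduce Theorem \ref{main} to the construction of one algebra, and collect the results that we quote.

As in \cite[\S2.1]{BBX}, let $\mathcal C^{\gr}=\mathrm{Fun}(\Omega^\infty\mathbb S,\mathcal C)$ with Day convolution. We call the value $N_n$ at $n\in\Z$ the \emph{weight $n$} part of $N$, and put $N\langle n\rangle_m=N_{m-n}$. Connectivity is measured weightwise. The group $\pi_iN_n$ has \emph{Chow degree} $i+n$. Both the usual degree and the Chow degree define $t$-structures compatible with the tensor product.

The functor $\Sp_G\to\SH(k)$ of \cite[\S10]{BHoy} and the invertible object $\G_m^{\otimes-1}$ determine a symmetric monoidal left adjoint $\Sp_G^{\gr}\to\SH(k)$. Its right adjoint is given by
\[\Phi(Y)(X)_n=\map(X_+,\G_m^{\otimes n}\otimes Y).\]
Put $S_k=\Phi(\widehat\one)$. We write $S(V)$ for the analogous algebra in $\Sp^{\gr}$ attached to a scheme $V$, so that $S(\Spec k)=S_k(*)$.

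\begin{prop}\label{morita}
There are symmetric monoidal equivalences
\[\SH(k)^{\AT}_{ip}\simeq\Mod(\Sp_G^{\gr};S_k),\qquad \SH(k)^{\mathrm T}_{ip}\simeq\Mod(\Sp^{\gr};S_k(*)).\]
\end{prop}
\begin{proof}
The categories $\Sp_G^{\gr}$ and $\Sp^{\gr}$ have compact dualizable generators. These map to generators of the motivic categories, whose units are compact. So \cite[Proposition A.4]{BHS} applies.
\end{proof}

An \emph{oriented group} is a pair $(G,\chi)$ which receives a $p$-isomorphism, compatible with $\chi$, from the absolute Galois group of a field. Let $\E_G$ be the category of $p$-complete hypersheaves of spectra on finite $G$-sets. Pullback along a $p$-isomorphism is fully faithful. Its image consists of the objects on whose mod $p$ homotopy sheaves the kernel acts trivially. With $\mu_{p^r}=\Z/p^r(\chi)$, define objects of $\E_G$ by
\[\G=\lim_r\Sigma^\infty K(\mu_{p^r},1),\qquad\mathbb P=\lim_r\Sigma^\infty K(\mu_{p^r},2).\]
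The towers are pro-constant on mod $p$ homotopy sheaves, so these objects are compatible with pullback. There is an evident map $\Sigma\G\to\mathbb P$.

Bachmann's rigidity theorem \cite{Ba2} identifies $\SH_{\text{\'et}}(k)^\wedge_p$ with $\E_G$. We write $\eps^*\colon\SH(k)\rightleftarrows\E_G\colon\eps_*$ for the resulting adjunction. The Kummer maps identify $\eps^*\G_m$ with $\G$, and the realization of $\mathbb P^1\to\mathbb P^\infty$ with $\Sigma\G\to\mathbb P$.

The Borel functor $\Sp_G\to\E_G$ and the invertible object $\G$ give, as above, an algebra $E_G$ in $\Sp_G^{\gr}$ with
\[E_G(X)_n=\map_{\E_G}(X_+,\G^{\otimes n}).\]
It depends only on $(G,\chi)$. Since $\eta$ is nilpotent on stalks, $\eps_*$ takes values in complete objects. We may therefore define
\[Q(Y)=\operatorname{cofib}\big(\Phi(\widehat Y)\to\Phi(\eps_*\eps^*Y)\big).\]
For $Y=\one$ this is the cofiber of an algebra map $S_k\to E_G$.

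\begin{rec}\label{facts}
Let $Y$ be $\one$ or $\MGL^{\otimes s}$, localized at $p$. Write $f_m$ and $s_m$ for effective covers and slices.
\begin{enumerate}
\item[(a)] By \cite[\S2]{RSO} and \cite{Hoy1},
\[s_m\one=\bigoplus_t\Sigma^{m-t}\G_m^{\otimes m}\otimes\M\Ext^{t,2m},\qquad s_m\MGL^{\otimes s}=\Sigma^m\G_m^{\otimes m}\otimes\M\pi_{2m}\MU^{\otimes s}.\]
Here $\Ext$ is the Adams--Novikov $E_2$-page. For $m>0$ the group $\Ext^{t,2m}$ is finite, and it vanishes unless $t\ge1$ and $p-1\mid m$. At $p=2$ we have $\Ext^{1,6}=\Z/2$.
\item[(b)] We have $\widehat Y=\lim_m(Y/f_mY)^\wedge_p$ \cite[Theorem 3.50]{RSO}. The spectrum $\G_m^{\otimes-m}\otimes f_mY$ is very effective \cite{Ba1}, so $\eps^*f_mY$ is $m$-connective. As $\E_G$ is Postnikov complete \cite[\S2]{Ba2}, it follows that $Q(Y)=\lim_mQ(Y/f_mY)$.
\item[(c)] For a finite abelian $p$-group $A$, the norm residue theorem \cite{Voe} gives
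\[\Phi(\M A)(X)_j=\Sigma^j\tau^{\le j}R\Gamma(X,A(j)),\qquad Q(\M A)(X)_j=\Sigma^j\tau^{>j}R\Gamma(X,A(j)).\]
\item[(d)] The algebra $S_k$ is connective. The group $\pi_0S(\Spec l)_n$ is the derived $p$-completion of $K^M_n(l)$ for odd $p$, and of $K^{MW}_n(l)$ for $p=2$. This follows from Morel's computation of $\pi_0\one$ \cite{Mor1}. At $2$ we also use that $\one^\wedge_2\to\widehat\one$ is an isomorphism on homotopy groups over fields of finite $\vcd$ \cite[Theorem 5.1]{BHop}.
\end{enumerate}
\end{rec}

\begin{lem}\label{ext}
\begin{enumerate}
\item If $G_{k'}\to G_k$ is a $p$-isomorphism, then $S_k(*)\simeq S_{k'}(*)$.
\item Let $K\supset l$ be a henselian valued field with residue field $l$. If the values of $t_1,\dots,t_r$ form a basis of the value group, then $S(\G_{m,l}^{\times r})\simeq S_K(*)$.
\item Any set of classes in $H^1(k,\Z_p(1))$ consists of Kummer classes of elements over some extension $k'$ as in \emph{(1)}.
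\end{enumerate}
\end{lem}
\begin{proof}
By (a) and (b), the first two parts can be checked on mod $p$ motivic cohomology. They then follow from (c). In (2) we use that the Galois cohomology of $K$ is free over that of $l$ on the products of distinct classes $(t_i)$.

For (3), write a class $u\in\lim k^\times/p^r$ as $\prod_{j\ge0}w_j^{p^j}$ with $w_j\in k^\times$. Let $k'=\bigcup_jk((t_j))$, where $t_j=w_jt_{j+1}^p$. This field is henselian with residue field $k$ and value group $\Z[1/p]$, so its inertia group has order prime to $p$. The class of $t_0$ is $u$. Iterate transfinitely.
\end{proof}

\section{Comparison with the \'etale sphere}\label{s:et}

In this section we bound the error term $Q$. From now on $e=\max(4,p-1)$.

\begin{thm}\label{QL}
Let $d=\vcd(k)$.
\begin{enumerate}
\item If $n\ge0$ and $d\le n+e$, then $\pi_i(S_k)_n\to\pi_i(E_G)_n$ is an isomorphism for $i\ge1$.
\item If $p=2$, $n\ge-1$ and $d\le n+3$, then this map is injective for $i=0$.
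\item If $d\le2$, then $Q(\MGL^{\otimes s})$ is concentrated in Chow degrees $\le0$.
\end{enumerate}
\end{thm}

Finite extensions of $k$ have the same $d$, so we evaluate at $X=*$ unless we say otherwise.

\subsection{Removing the real closures}
Let $\I$ be the profinite $G$-set of involutions of $G$ if $p=2$, and the empty set otherwise. Its stabilizers are the Galois groups of the real closures of $k$. For a finite $p$-primary module $A$, the map $H^i(G,A)\to H^i_G(\I,A)$ is an isomorphism for $i>d$ \cite[\S\S7, 9]{Sch}.

For $Z=f_aY/f_mY$, let $Q^{\re}(Z)(X)$ be the $p$-completed colimit of $Q(Z)(X\times X')$ over the finite quotients $X'$ of $\I$. Put $Q^{\re}(f_aY)=\lim_mQ^{\re}(f_aY/f_mY)$, and let $Q'$ be the fiber of $Q\to Q^{\re}$. If $A$ is a finite abelian $p$-group or $\Z$, then (c) gives
\begin{equation}\label{bound}
Q'(\M A)_j\le-1\ \text{ for all }j,\qquad Q'(\M A)_j=0\ \text{ for }j\ge d.
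\end{equation}

\begin{lem}\label{real}
We have $Q^{\re}(\one)_n=0$ for $n\ge-1$, and $Q^{\re}(\MGL^{\otimes s})$ lies in Chow degrees $\le0$.
\end{lem}
\begin{proof}
We may assume $p=2$. Over $\R$, the functor $\eps^*$ is the $2$-completed Borel spectrum underlying Betti realization.

In the trigrading of \cite{BHS}, the group $\pi_i(S_\R)_n$ is $\pi_{i,-n,-n}$. Betti realization is the colimit of maps $\pi_{*,q,w+1}\to\pi_{*,q,w}$ \cite[Theorem 3.2]{BHS}. By \cite[Theorem 5.1]{BHS}, the relative term of this map is zero for $w<0$ and is $\pi_{*+q\sigma}\underline\Z_2$ for $w=0$. The latter vanishes for $q=1$. So Betti realization is an isomorphism for $n\ge-1$. The $2$-complete $C_2$-sphere is Borel complete \cite{Lin}, and hence $Q(\one)_n=0$ over $\R$ for these $n$.

By \cite[\S4.3]{BHS}, Betti realization identifies the completed homotopy of $\MGL^{\otimes s}$ with that of $\MU_\R^{\otimes s}$ in Chow degrees $\ge0$, and the former vanishes in negative Chow degrees. The spectrum $\MU_\R^{\otimes s}$ is Borel complete \cite{HK}. So over $\R$, the error $Q(\MGL^{\otimes s})$ is the part of the completion of $\MU_\R^{\otimes s}$ in Chow degrees $<0$.

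Over $\R$, the groups $\pi_i(Q(Y/f_mY)_n/2)$ are finite. They therefore form a pro-zero tower in $m$ whenever their limit $\pi_i(Q(Y)_n/2)$ vanishes. By (c), comparison with the real algebraic numbers shows that every real closed field has this same tower. Now $\pi_i(Q^{\re}(Y/f_mY)_n/2)$ is the group of sections of a sheaf on the profinite set $\I/G$, whose stalks are these groups. So this tower is pro-zero in the same degrees. The lemma follows by $2$-completeness.
\end{proof}

\subsection{The proof of Theorem \ref{QL}}
For (3), the $m$th slice contributes copies of $\Sigma^mQ'(\M\Z)_j$ to $Q'(\MGL^{\otimes s})_n$, where $j=m+n$. By \eqref{bound} these lie in Chow degrees $\le j-1$ and vanish for $j\ge2$. Now apply Lemma \ref{real}.

For $n\ge-1$, Lemma \ref{real} gives $Q(\one)_n=Q'(\one)_n$. This has a finite filtration with quotients
\[Q'(s_m\one)_n=\bigoplus_t\Sigma^{m-t}Q'(\M\Ext^{t,2m})_{n+m},\qquad0\le m<d-n.\]
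The quotient is $\le-1$ for $m=0$, and $\le m-2$ for $m\ge1$. It vanishes unless $p-1\mid m$. Under the hypotheses of (2), and under those of (1) for odd $p$, only $m\le2$ occurs. Then $Q(\one)_n\le0$, which gives both conclusions.

The remaining case is $p=2$, $n\ge0$ and $d=n+4$. Here $Q(\one)_n\le1$, so it suffices to show that the boundary map $\partial\colon\pi_1Q(\one)_n\to\pi_0(S_k)_n$ is injective. Its source is a quotient of
\[T=\pi_1Q'(f_3\one)_n=\pi_1Q'(s_3\one)_n=\ker\big(H^d(k,\F_2)\to H^d_G(\I,\F_2)\big).\]
Let $I$ be the fundamental ideal of the Witt ring $W$. By (d), the map $K_n^{MW}\to W$ which inverts $\eta$ induces a map $\pi_0(S_k)_n\to W/I^{d+1}$. We show that $T\to W/I^{d+1}$ is injective.

Let $l=k(\sqrt{-1})$. Over $l$, the \'etale realization of $\eta$ is pulled back from the oriented group $1+4\Z_2$, since it is the Hopf construction on the spaces $K(\mu_{2^r},1)$. That group has cohomological dimension one, and the stable stems $\pi_4$ and $\pi_5$ vanish. So $\eta^4$ is zero in $E_G(\Spec l)$, and $\eta^4=\partial y$ for some $y\in\pi_1Q(\one)(\Spec l)_{-4}$.

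For $m\le2$ we have $Q(s_m\one)_{-4}\le0$, so we may lift $y$ to $Q(f_3\one)$. Its image in
\[\pi_1Q(s_3\one)(\Spec l)_{-4}=H^0(l,\F_2)\]
is nonzero. Indeed, over the separable closure $Q(f_4\one)_{-4}=0$, while $\eta^4\ne0$.

Let $z\in T$. The class $z\cup(-1)$ has degree $d+1$ and dies on $\I$, so it is zero. Hence $z$ is the corestriction of some $x\in H^d(l,\F_2)$. Lift $x$ to $\tilde x\in K^{MW}_d(l)$. The product $\tilde xy$ lies in $\pi_1Q(f_3\one)(\Spec l)_n$ and has image $x$ in the third slice. Here $Q=Q'$, because $G$ acts freely on $\Spec l\times\I$ and $n\ge0$. So the transfer of $\tilde xy$ is $z\in T$, and
\[\partial z=\pm\eta^4\operatorname{tr}(\tilde x).\]
The image of this element in $W/I^{d+1}$ lies in $I^d/I^{d+1}$. It corresponds to $z$ under the isomorphism $I^d/I^{d+1}\cong H^d(k,\F_2)$ of \cite{OVV}. This proves the injectivity. \qed

\section{The zeroth homotopy}\label{s:pi0}

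In this section we describe $\pi_0S_k$, which Theorem \ref{QL} leaves undetermined.

\begin{prop}\label{pi0}
An oriented group $G$ determines an algebra $\Pi_G$ in the heart of $\Sp_G^{\gr}$ and a map $\Pi_G\to\pi_0E_G$. If $G$ is the Galois group of $k$, then $\Pi_G\cong\pi_0S_k$ over $\pi_0E_G$, compatibly with field extensions. The map $\Pi_G(*)\to\pi_0E_G(*)$ is natural for all homomorphisms of oriented groups.
\end{prop}
\begin{proof}
We describe each piece of the structure of $\pi_0S_k$ in terms of $(G,\chi)$. The descriptions are unchanged by $p$-isomorphisms, so they define $\Pi_G$ in general. Let $U\subset G$ be open.

\emph{The rings.} For odd $p$, (c) and (d) give $\Pi(U)_n=H^n(U,\Z_p(n))$. Let $p=2$. By Witt's chain equivalence theorem and the classification of binary forms, $GW(U)$ is the group ring of $H^1(U,\F_2)$ modulo the relations
\[\langle a\rangle+\langle b\rangle=\langle a'\rangle+\langle b'\rangle\quad\text{when }a+b=a'+b'\text{ and }a\cup b=a'\cup b'.\]
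The class $\rho=(-1)$ is $\chi\bmod4$, and $W=GW/(\langle0\rangle+\langle\rho\rangle)$. Put $I^n=W$ for $n\le0$. The map $I^n\to H^n(U,\F_2)$ sends $\prod(\langle a_i\rangle-1)$ to $a_1\cdots a_n$. Morel's exact sequence \cite{Mor2}
\[0\to K_n^{MW}\to K_n^M\oplus I^n\to K_n^M/2\to0\]
stays exact after derived completion, since its last term has bounded torsion. Thus
\[\Pi(U)_n=H^n(U,\Z_2(n))\times_{H^n(U,\F_2)}(I^n)^\wedge_2.\]
The generator of $\pi_1\Omega^\infty\mathbb S$ acts by $-\langle\rho\rangle$, and by $-1$ for odd $p$.

\emph{The map to $\pi_0E_G$.} A class $u\in H^1(U,\Z_p(1))$ defines $[u]\in\Pi(U)_1$. At $2$ this is the pair $(u,\langle u\rangle-1)$. It also defines a section of $\lim_rK(\mu_{p^r},1)$, and hence a class $[u]\in\pi_0E_G(U)_1$. The comparison map sends $[u]$ to $[u]$. This is clear if $u$ is the class of a field element, and Lemma \ref{ext} reduces us to that case. It sends $\eta$ to the Hopf construction. These values determine the map, because they generate Milnor--Witt $K$-theory and the target is derived $p$-complete. Naturality follows.

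\emph{The transfers.} On cohomology they are the corestrictions. On $I^n$ they are induced by those on $GW$, which are the Scharlau transfers for the trace \cite[Theorem 1.9]{Hoy2}. It remains to characterize the latter.

Restriction to a subgroup of odd index is injective on $GW$, by Springer's theorem. Restricting to a Sylow subgroup of a finite quotient and using the double coset formula, we see that the transfers of index two determine all others. An index two transfer sends $\langle a\rangle$ to a binary form whose image in $\pi_0E_G$ is known. Binary forms which are congruent modulo $I^3$ are isometric. So it suffices to show that the kernel of $GW\to\pi_0(E_G)_0$ lies in $I^3$.

By (a) and (c) we have $Q(\one/f_3\one)_0\le0$. An element of the kernel therefore vanishes in the completion of $\pi_0(\one/f_3\one)_0$. That group is $GW/I^3$ by Levine \cite{Lev}, and it injects into its completion.
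\end{proof}

\begin{dfn}
Let $E^+_G=\tau_{\ge0}E_G\times_{\pi_0E_G}\Pi_G$.
\end{dfn}

This algebra is complete, since its homotopy groups are derived $(p,\eta)$-complete. Theorem \ref{QL} and Proposition \ref{pi0} give the following.

\begin{cor}\label{high}
The map $S_k\to E_G$ lifts to an algebra map $S_k\to E_G^+$. It is an equivalence in all weights $n\ge\max(0,\vcd(k)-e)$.
\end{cor}

\section{The base ring}\label{s:base}

In this section we construct the ring which supplies the missing weights. Let $G\to\Gamma$ be the Galois datum of $k$. The group $\Gamma$ is a subgroup of a quotient of the Galois group of the prime field. Let $k_0\subset k$ be the fixed field of its preimage. Then $\vcd(k_0)\le2$, and $G\to\Gamma$ factors through $G_{k_0}$.

There is an algebraic extension $\kappa/k_0$ such that $G_\kappa\to\Gamma$ is a $p$-isomorphism. In the first case of Definition \ref{datum}, $\Gamma$ is procyclic with torsion-free $p$-part. We lift a generator, and discard the $p$-part of the lift if that of $\Gamma$ is trivial. In the second case, $\Gamma$ lies in the free pro-$2$ product $\Z/2*\Z_2$, whose first factor is generated by a complex conjugation \cite[Chapter 11]{Koch}. Lifting both generators to a Sylow subgroup of $G_\Q$ containing this conjugation gives a section, which we restrict to $\Gamma$.

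\begin{thm}\label{base}
There is an algebra $F$ in $\Sp^{\gr}$ with a map $F\to E^+_\Gamma(*)$, constructed from $(\Gamma,\chi)$, with the following properties.
\begin{enumerate}
\item For extensions $l/k_0$, the map $F\to E^+_{G_l}(*)$ lifts naturally to $F\to S_l(*)$. This is an equivalence for $l=\kappa$.
\item Let $H$ be the $F$-module $\Phi(\M\F_p)(*)$ formed over $\kappa$. Then $H\otimes_FS_l\simeq\Phi(\M\F_p)$ over every $l/k_0$.
\end{enumerate}
\end{thm}

Note that $H$ is connective and concentrated in weights $\ge0$. Both $p$ and $\eta$ act on it by zero, and $\pi_0H=\pi_0F/(p,\eta)$.

\subsection{Cobordism algebras}
\begin{dfn}
A \emph{cobordism algebra} over an oriented group $G$ is an algebra $B$ in $\E_G$ with an orientation, meaning a map $\mathbb P\to\Sigma\G\otimes B$ which extends the unit. We require the resulting formal group law to identify $\pi_*\MU^\wedge_p$ with the homotopy of the stalk of $B$.
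\end{dfn}

Cobordism algebras are stable under pullback. Over a field, $\eps^*\MGL$ is one by \cite{Hoy1}. The Galois action on its homotopy factors through $\chi$, so it descends along $p$-isomorphisms. Thus every oriented group has a cobordism algebra. Only this existence proof mentions $\MGL$; any choice will do below.

Orientations of a motivic homotopy commutative ring correspond to homotopy ring maps from $\MGL$ \cite{PPR}. Applying this to $\eps_*B$ and looking at stalks, we see that every cobordism algebra over a field is isomorphic to $\eps^*\MGL$ as an oriented homotopy ring.

\begin{cnstr}\label{tau}
Let $C=B_1\otimes\dots\otimes B_s$ be a nonempty tensor product of cobordism algebras, and put $C(*)_n=\map(\one,\G^{\otimes n}\otimes C)$. The orientations give $s$ formal group laws, and strict isomorphisms between them, over the Chow degree zero homotopy of $C(*)$. These are classified by a map from $\pi_*(\MU^{\otimes s})^\wedge_p$, whose image we call $L_C$.

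Let $\tau C(*)$ be obtained from the Chow-connective cover of $C(*)$ by pulling back to the subring $L_C$ in Chow degree zero. For a cobordism algebra $B$, put
\[F(B)=\Tot\,\tau(B^{\otimes\bullet+1})(*).\]
\end{cnstr}

The unit of $B$ has connected fiber and $\E_G$ is Postnikov complete. So the same totalization without $\tau$ is $E_G(*)$, and there is a map $F(B)\to E_G(*)$.

\begin{lem}\label{small}
If $\vcd(l)\le2$ and $B$ is a cobordism algebra over $G_l$, then $F(B)\simeq S_l(*)$ over $E_{G_l}(*)$. This is compatible with extensions of such fields.
\end{lem}
\begin{proof}
First let $B=\eps^*\MGL$, and write $N=(\MGL^{\otimes s})^\wedge_p$. By the slice filtration, $\Phi(N)(*)$ is Chow-connective, with $\pi_*(\MU^{\otimes s})^\wedge_p$ in Chow degree zero. By Theorem \ref{QL}(3), its map to $B^{\otimes s}(*)$ is injective in Chow degree zero and bijective above. So $\Phi(N)(*)\simeq\tau(B^{\otimes s})(*)$. Now use $\widehat\one=\Tot(\MGL^{\otimes\bullet+1})^\wedge_p$ \cite[\S2]{BO}.

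Next let $C$ be as in Construction \ref{tau} and let $B'$ be a cobordism algebra. There is a homotopy ring map $B'\to B_1\to C$ preserving the orientation. It gives extra codegeneracies, in the homotopy category, for $C\to C\otimes B'^{\otimes\bullet+1}$. These respect the subrings $L$. So the homotopy groups of $\tau C(*)\to\tau(C\otimes B'^{\otimes\bullet+1})(*)$ form split exact complexes, and this is a limit diagram. Hence both maps
\[F(B)\to\Tot\Tot\,\tau(B^{\otimes\bullet+1}\otimes B'^{\otimes\bullet+1})(*)\leftarrow F(B')\]
are equivalences. Take $B'=\eps^*\MGL$.
\end{proof}

\subsection{The proof of Theorem \ref{base}}
Choose a cobordism algebra $B$ over $\Gamma$ and put $F=F(B)$. Pulling $B$ back and applying Lemma \ref{small} gives maps
\[F\to S_{k_0}(*)\to S_\kappa(*),\]
compatible with \'etale realization. The composite is an equivalence, since $G_\kappa\to\Gamma$ is a $p$-isomorphism.

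As $F$ is connective, a lift of a map $F\to E(*)$ to $E^+(*)$ is the same as a lift on $\pi_0$ to $\Pi(*)$. The ring $\pi_0F$ is generated in weights $\ge-1$. Over $k_0$ and $\kappa$, the map $\Pi\to\pi_0E$ is injective in those weights. For $p=2$ this is Theorem \ref{QL}(2), and for odd $p$ the Hurewicz map to $H^n(-,\Z_p(n))$ is a retraction. So over these two fields there is at most one lift. Over $\kappa$ this characterizes $F\to E_\Gamma^+(*)$. Over $k_0$ it shows that the composites through $E^+_\Gamma(*)$ and through $S_{k_0}(*)$ agree. This proves (1).

For (2), recall that $\M\F_p=\MGL/(p,a_1,a_2,\dots)$ \cite{Hoy1}. So $\M\F_p$ is cellular, with finitely many cells below any given connectivity. Moreover, the cofiber of $\one/p\to\M\F_p$ is built from the spheres $\G_m^{\otimes w}$ with $w\ge1$.

Put $A=S_{k_0}(*)$, and let $H'=\Phi(\M\F_p)(*)$ formed over $k_0$. By cellularity, $H'\otimes_AS_l\simeq\Phi(\M\F_p)$ over any $l/k_0$. It therefore suffices to show that $H\otimes_FA\simeq H'$.

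Since $H'$ vanishes in negative weights, the map $A/p\to H'$ extends uniquely to $\phi\colon H\otimes_FA\to H'$. After base change along $A\to S_\kappa(*)\simeq F$, the same uniqueness shows that $\phi$ is the identity of $H$. So the cofiber $D$ of $\phi$ satisfies $D\otimes_AF=0$.

If $D\ne0$, its lowest homotopy group $P$ is finitely generated over $\pi_0A$, is killed by $(p,\eta)^2$, and satisfies $P\otimes_{\pi_0A}\F_p=0$. The ring $\pi_0A/(p,\eta)=K^M_*(k_0)/p$ is connected graded. Nakayama's lemma gives $P=0$, a contradiction. \qed

\section{Galois reconstruction}\label{s:rec}

In this section we prove parts (AT) and (T) of Theorem \ref{main}. Both follow from one criterion.

\subsection{Generation by high weights}
\begin{cnstr}
Let $A$ be a connective $F$-algebra in $\Sp_G^{\gr}$, where $G$ may be trivial, and let $w\ge0$. Let $\K_w\subset\Mod(A)$ be generated under colimits and extensions by the modules $A\otimes X_+\langle n\rangle$ with $n\ge w$. It is closed under tensor products and is the connective part of a $t$-structure. The negative part consists of the modules $N$ with $\pi_iN_n=0$ for all $i\ge0$ and $n\ge w$.

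For a module $Z$ under $A$, let $K\to Z/A$ be the connective cover in this $t$-structure, and put
\[c^A_wZ=Z\times_{Z/A}K.\]
This is the coreflection of $\Mod(A)_{A/}$ onto the objects $P$ with $P/A\in\K_w$. These objects include the unit. They are closed under tensor products, since $(P\otimes_AP')/A$ is an extension of $P/A\oplus P'/A$ and $P/A\otimes_AP'/A$. So $c_w^A$ is lax symmetric monoidal, and it takes $A$-algebras to $A$-algebras.
\end{cnstr}

\begin{prop}\label{gen}
Let $A\to S\to Z$ be algebra maps, with $S$ connective and complete. Suppose that
\begin{enumerate}
\item $H\otimes_FA$ is concentrated in weights $\ge0$,
\item $H\otimes_F(S/A)$ is concentrated in weights $\ge w$, and
\item $S\to Z$ is an equivalence in weights $\ge w$.
\end{enumerate}
Then $S$ is the completion of $c_w^AZ$, as an $A$-algebra.
\end{prop}
\begin{proof}
By (3) we have $c^A_wS\simeq c^A_wZ$. Let $N$ be the cofiber of $c_w^AS\to S$, which is also the cofiber of the cover $K\to S/A$. We must show that $\widehat N=0$.

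The module $N$ is connective, and $\pi_iN_n=0$ for $i\ge0$ and $n\ge w$. So $N$ vanishes in weights $\ge w$. The weight $n$ part of $N/\eta^r$ is built from $N_n$ and $N_{n+r}$. Hence $\widehat N$ is also connective and vanishes in weights $\ge w$. On the other hand, (1) shows that $H\otimes_FK$ lies in weights $\ge w$. By (2), so does $H\otimes_FN=H\otimes_F\widehat N$.

Suppose that $\widehat N$ is $i$-connective. Then
\[(\pi_i\widehat N)/(p,\eta)=\pi_i(H\otimes_F\widehat N).\]
The left side lies in weights $<w$ and the right side in weights $\ge w$, so both vanish. Thus $N/(p,\eta)$ is $(i+1)$-connective, and therefore so is $\widehat N$. By induction $\widehat N=0$.
\end{proof}

\subsection{The Artin--Tate category}
\begin{proof}[Proof of Theorem \ref{main}(AT)]
Inflate $F$ to an algebra $A$ in $\Sp_G^{\gr}$. The maps $F\to E_\Gamma^+(*)\to E_G^+(*)$ make $E_G^+$ an $A$-algebra. Define
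\[R=\big(c_0^AE_G^+\big)^\wedge_{p,\eta}.\]
This uses only the Galois datum.

By Theorem \ref{base}(1), the map $A\to E^+_G$ factors through $S_k$. Both $H\otimes_FA$ and $H\otimes_FS_k=\Phi(\M\F_p)$ lie in weights $\ge0$. Since $\vcd(k)\le e$, Corollary \ref{high} gives hypothesis (3) of Proposition \ref{gen} with $w=0$. So $R\simeq S_k$, and Proposition \ref{morita} finishes the proof.
\end{proof}

\subsection{The Tate category}
Here there are no transfers to account for, and we can enlarge the base until it is correct in weights $0$ and $1$.

\begin{proof}[Proof of Theorem \ref{main}(T)]
All algebras in this proof are evaluated at $*$. Let $l/k_0$ have $\vcd(l)\le e+1$. In weight $0$, the map $H\to H\otimes_FS_l$ is the identity of $\F_p$. So Proposition \ref{gen} with $w=1$ gives
\begin{equation}\label{one}
S_l\simeq\big(c_1^FE^+_{G_l}\big)^\wedge_{p,\eta}\quad\text{over }E^+_{G_l}.
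\end{equation}
Put $\Gamma_1=\Z_p(1)\rtimes\Gamma$ and $F_1=(c_1^FE^+_{\Gamma_1})^\wedge_{p,\eta}$. The map $G_{\kappa((t))}\to\Gamma_1$ is a $p$-isomorphism. By \eqref{one} and Lemma \ref{ext}(2), we have $F_1\simeq S(\G_{m,\kappa})$. This is a free $F$-module on $1$ and a class $[t]$ of weight $1$.

Since $G\to\Gamma$ is onto, $H^1(\Gamma,\mu_p)$ injects into $H^1(G,\mu_p)$. Choose classes $u_i\in H^1(G,\Z_p(1))$ which lift a basis of the cokernel. Each gives a homomorphism $G\to\Gamma_1$ over $\Gamma$, and hence an $F$-algebra map $F_1\to E_G^+$. Let $A$ be the tensor product over $F$ of one copy of $F_1$ for each $i$. Define
\[R^{\mathrm T}=\big(c_2^AE_G^+\big)^\wedge_{p,\eta}.\]
We show that $R^{\mathrm T}\simeq S_k$ for every choice of the $u_i$.

By Lemma \ref{ext} we may assume that $u_i$ is the class of an element $a_i\in k^\times$. Apply \eqref{one} to $k_0((t))$, whose $\vcd$ is at most $3$. The homomorphism $G_{k_0((t))}\to\Gamma_1$ and evaluation at $a_i$ then give $F$-algebra maps
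\[F_1\to S_{k_0((t))}\simeq S(\G_{m,k_0})\to S_k.\]
The composite lifts the map $F_1\to E^+_G$ defined by $u_i$. On the factor $E$ this is naturality of \'etale realization, since $\G_{m,k_0}$ has the $p$-adic cohomology of $\Z_p(1)\rtimes G_{k_0}$. On the factor $\Pi$, both maps send $[t]$ to $[u_i]$. So $A\to E_G^+$ factors through $S_k$.

The $F$-module $A$ is free on the products of distinct classes $[t_i]$, so hypothesis (1) of Proposition \ref{gen} holds. We claim that $H\otimes_FA\to H\otimes_FS_k$ is an equivalence in weights $\le1$. This is clear in weights $\le0$. In weight $1$, both sides have homotopy only in degrees $0$ and $1$. On $\pi_0$ the map is
\[H^1(\Gamma,\mu_p)\oplus\bigoplus_i\F_pu_i\to H^1(G,\mu_p),\]
which is an isomorphism. On $\pi_1$ it is a composite $\mu_p(\kappa)\to\mu_p(k_0)\subset\mu_p(k)$. The first map is split injective, by base change to $\kappa$, and all three groups have the order of $\mu_p^\Gamma$. This proves the claim, which is hypothesis (2) for $w=2$.

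Hypothesis (3) is Corollary \ref{high}, because $\vcd(k)\le e+2$. So $R^{\mathrm T}\simeq S_k$, and we conclude by Proposition \ref{morita}.
\end{proof}

\section{Laurent series fields}\label{s:L}

In this section we prove Theorem \ref{main}(L). Thus $k$ has characteristic zero, and $\cd_p(k)\le2$ or $k=\R$. Truncation fails over $K$, but we show that it works over the stacks $B\mu_n^r$. We then pass to $K$ by killing Chern classes.

\subsection{Classifying stacks}
Let $\Y$ be a sheaf of groupoids on finite $G$-sets. It also defines an \'etale stack on smooth $k$-schemes. For $C$ as in Construction \ref{tau}, put $C(\Y)_n=\map(\Sigma^\infty_+\Y,\G^{\otimes n}\otimes C)$. Define $N(\Y)$ in the same way for a motivic spectrum $N$.

In a $p$-complete oriented theory, the Gysin sequences present the cohomology of $B(\mu_{n_1}\times\dots\times\mu_{n_r})$ as the iterated cofiber of the classes $[n_i](x_i)$ on that of $B\G_m^{\times r}$. The series $[nm](x)/[n](x)$ lies in the ideal $(m,x)$. So in the limit, $B\mu_\infty^r$ has the cohomology of $B\G_m^{\times r}$, which is a power series ring on $x_1,\dots,x_r$.

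Call a Chow degree zero class in $C(\Y)$ \emph{geometric} if, on each component of $\Y$, it is pulled back from $L_C[[x_1,\dots,x_j]]$ along a map to some $B\mu_\infty^j$. This does not depend on which of the $s$ orientations defines the $x_i$.

\begin{lem}\label{BA}
Let $N=(\MGL^{\otimes s})^\wedge_p$ and $C=\eps^*N$. Let $\Y$ be $B\mu_\infty^r$, or $BA\times\Spec l$ with $A=\prod\mu_{n_i}$ and $l/k$ finite. Then $N(\Y)$ is Chow-connective, and $N(\Y)\to C(\Y)$ is bijective in positive Chow degrees. In Chow degree zero it is injective, with image the geometric classes.
\end{lem}
\begin{proof}
Write $L=L_C$. The Gysin presentation shows that $N(\Y)$ is Chow-connective and that its degree zero part is a quotient of $L[[x_1,\dots,x_r]]$. Conversely, geometric classes come from $N(\Y)$ by naturality. It remains to show that the cofiber of $N(\Y)\to C(\Y)$ lies in Chow degrees $\le0$.

Let $Q_c$ be the homotopy of $Q(N)(\Spec l)$ in Chow degree $c$. It is a graded $L$-module, and it vanishes for $c>0$ by Theorem \ref{QL}(3). This settles $B\mu_\infty^r$. Call a graded $L$-module $D$ \emph{good} if every Koszul complex of elements $[n_i](x_i)$ on $D[[x_1,\dots,x_r]]$ is exact in positive degrees. It suffices to show that each $Q_c$ is good. Good modules are closed under extensions, kernels of surjections, and limits of towers of surjections.

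The modules $L/I_h$, where $I_h=(p,v_1,\dots,v_{h-1})$ and $h\ge1$, are good; compare \cite{Lan}. Indeed, the leading coefficient of $[n](x)$ modulo $I_h$ is a unit times a power of $v_h$. So $[n](x)$ is injective on $(L/I_h)[[x]]$, and its cokernel has a complete filtration by shifts of $L/I_h$ and $L/I_{h+1}$. Now induct on $r$.

Next, $L\otimes_{\Z_p}J$ is good for every derived $p$-complete group $J$. In each weight its Koszul complex is $\Hom(P,J)$, where $P$ is a finite complex of free abelian groups which does not depend on $J$. The case $J=\F_p$ shows that $P/p$ has cohomology only in degree zero. So $P^\wedge_p$ is the completion of a free group, and $\Hom(P,J)$ has homology only in degree zero.

Suppose that $\cd_p(l)\le2$. A slice differential for $Q(N)$ raises the Galois cohomological degree by at least three, so there are none. Hence $Q_c$ has a finite filtration by modules $L\otimes_{\Z_p}J$, and it is good.

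Finally let $l=\R$ and $p=2$. By the proof of Lemma \ref{real}, $Q_c$ is zero for $c\ge0$ and is the completed homotopy of $\MU_\R^{\otimes s}$ for $c<0$. The homotopy fixed point spectral sequence starts from $L[a_\sigma,u_{2\sigma}^{\pm1}]/2a_\sigma$, where $a_\sigma$ and $u_{2\sigma}$ have Chow degrees $1$ and $4$. Its differentials are generated by $u_{2\sigma}^{2^{h-1}}\mapsto v_ha_\sigma^{2^{h+1}-1}$ \cite{HK}. So for $j\ne0$, the coefficient module of $a_\sigma^iu_{2\sigma}^j$ at $E_\infty$ has the form $I_b/I_a$, with $I_0=0$, and it vanishes for $i\ge2|j|$. Only finitely many of these modules contribute to $Q_c$, and each is good.
\end{proof}

Every $C$ is isomorphic to $\eps^*\MGL^{\otimes s}$ as a homotopy ring with its orientations. So for disjoint unions $\Y$ of the stacks above, the geometric classes form a subring which is preserved by finite \'etale transfers. We define $\tau C(\Y)$ by pulling the Chow-connective cover back to this subring.

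\subsection{The proof of Theorem \ref{main}(L)}
Put $G_n=\mu_n^r\rtimes G$, with $n$ running through the factorials, so that $G_K=\lim G_n$. A finite $G_n$-set $X$ gives a sheaf of groupoids $\Y_X=X/\!/\mu_n^r$ over $B\mu_n^r$.

Suppose that $X=G_n/U$. Let $A=U\cap\mu_n^r$, and let $G_l$ be the image of $U$ in $G$. Then $U/A$ is the graph of a cocycle $G_l\to\mu_n^r/A$, which lifts to $\mu_n^r$ by Kummer theory. So $\Y_X\simeq BA\times\Spec l$, and Lemma \ref{BA} applies to it.

The assignment $X\mapsto C(\Y_X)$ is a Borel algebra in $\Sp_{G_n}^{\gr}$, and the geometric classes form a sub-Green functor. Hence $X\mapsto\tau C(\Y_X)$ is an algebra in $\Sp_{G_n}^{\gr}$, and so is
\[T_n(C)\colon\ X\longmapsto\tau C(\Y_X)\otimes_{\tau C(B\mu_\infty^r)}\tau C(*).\]
Choose a cobordism algebra $B$ over $G$, and put $R_n=\Tot\,T_n(B^{\otimes\bullet+1})$. The power maps $\mu_{nm}^r\to\mu_n^r$ extend to $\mu_\infty^r$, so they give transition maps. Let $R$ be the colimit of the inflations of the $R_n$ to $\Sp_{G_K}^{\gr}$. Its value on $X$ is the colimit of the $R_n(X)$.

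This algebra is independent of $B$. Indeed, $\tau C(*)$ is the finite $\tau C(B\mu_\infty^r)$-module obtained by killing $x_1,\dots,x_r$. So the cosimplicial object $T_n(C\otimes B'^{\otimes\bullet+1})(X)$ is obtained from $\tau(C\otimes B'^{\otimes\bullet+1})(\Y_X)$ by tensoring with this one finite module. That operation commutes with $\Tot$. The extra codegeneracies in the proof of Lemma \ref{small} preserve geometric classes, so that proof applies again.

We may therefore take $B=\eps^*\MGL$. The functors $\Sp_{G_n}\to\SH(V)$ of \cite[\S10]{BHoy} are natural in smooth schemes $V$ over $B\mu_n^r$. They make $X\mapsto N(\Y_X)$ an algebra in $\Sp_{G_n}^{\gr}$ which maps to the Borel algebra above. Lemma \ref{BA} identifies it with $X\mapsto\tau C(\Y_X)$.

Put $V_X=\Y_X\times_{B\G_m^{\times r}}\Spec k$. The natural map
\[T_n(C)(X)\simeq N(\Y_X)\otimes_{N(B\G_m^{\times r})}N(\Spec k)\longrightarrow N(V_X)\]
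is an equivalence, since the Gysin sequences present both sides as the iterated cofiber of $x_1,\dots,x_r$ on $N(\Y_X)$. Totalizing gives $R_n(X)\simeq S(V_X)$.

Finally, $V_*=\G_m^{\times r}/\mu_n^r\cong\G_m^{\times r}$, and $V_X$ is its finite \'etale cover corresponding to $X$. Pullback along $(t_1,\dots,t_r)\colon\Spec K\to\G_m^{\times r}$ is compatible with the transition maps, so it gives an algebra map $R\to S_K$. For $X=G_n/U$, the scheme $V_X$ is a torsor under the split torus $\G_m^{\times r}/A$ over $l$, and so is itself a split torus. The corresponding extension of $K$ is henselian with residue field $l$, and the coordinates of $V_X$ give a basis of its value group. By Lemma \ref{ext}(2), the map $R\to S_K$ is an equivalence. Proposition \ref{morita} completes the proof. \qed

\end{document}
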